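\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}
\title{Fourth order conformal metric flows on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Zhu proved that the $\alpha$-$Q$ curvature flow on $S^1$ converges
when $\alpha=4$ and, under an orthogonality condition, when $\alpha=1$. We
obtain global existence and smooth convergence for every $\alpha>0$ and every
initial metric. The convergence is exponential unless $\alpha=6/k^2$, in which
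case the optimal rate is $t^{-1/2}$. For every $\alpha$ we also classify the
steady states, find the sharp inequality for the total curvature, and show
that generic solutions converge to its extremal metrics.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{NZ1,NZ2,NZ3} Ni and Zhu developed a conformal geometry of the circle
depending on a parameter $\alpha>0$. It contains the affine curvature flow of
convex curves, as well as one dimensional versions of the Yamabe flow and the
$Q$-curvature flow. Here we determine the long time behaviour of their fourth
order flow for all values of the parameter.

Let $g_s=d\theta\otimes d\theta$ be the standard metric on
$S^1={\bf R}/2\pi{\bf Z}$, and let primes denote derivatives in $\theta$. We
write a smooth metric as
$$
g=d\sigma\otimes d\sigma=v^{-\frac43}g_s=w^{-4}g_s,\qquad v=w^3>0,
$$
and identify it with $v$ or $w$ when convenient. Its {\it $\alpha$-scalar
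curvature} and {\it $\alpha$-$Q$ curvature} are
$$
R=w^3(\alpha w''+w),\qquad Q=v^{\frac53}Pv,\qquad\mbox{where }
P=\frac{\alpha^2}{9}\partial_\theta^4+\frac{10\alpha}{9}\partial_\theta^2+1.
$$
With $L=\int d\sigma$ and $\Qb=L^{-1}\int Q\,d\sigma$, the normalized
{\it $\alpha$-$Q$ curvature flow} is
\begin{equation}\label{flow}
\partial_tg=(Q-\Qb)g,\qquad L(0)=2\pi.
\end{equation}
It preserves $L$ and decreases the scale invariant functional
$$
F(v)=\frac1{(2\pi)^4}\left(\int_0^{2\pi}v^{-\frac23}d\theta\right)^3
\int_0^{2\pi}vPv\,d\theta,
$$
which equals $\Qb$ when $L=2\pi$. By a {\it steady state} we mean a metric of
length $2\pi$ with constant $Q$.

Two values of $\alpha$ were treated in \cite{NZ3}. For $\alpha=4$ the flow
exists globally and converges exponentially for every initial metric. The
proof rests on the sharp inequality $F\ge1$, due to Hang \cite{Ha} and to Ni
and Zhu \cite{NZ1}. For $\alpha=1$ the inequality and the convergence were
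proved under the condition
\begin{equation}\label{orth}
\int_0^{2\pi}v^{-\frac53}\cos^3(\theta+\beta)\,d\theta=0
\quad\mbox{for all }\beta.
\end{equation}
We know of no convergence result for other values of $\alpha$. For the
$Q$-curvature flow in higher dimensions see Brendle \cite{Br}. Different
fourth order affine flows of convex curves were shown to converge by Andrews
\cite{An1} and by Jiang, Pan and Zhang \cite{JPZ}.

To state our results we need the symmetries of the problem. Put
$$
\cD=\alpha\partial_\theta^3+4\partial_\theta,\qquad
\cK=\{\phi\in C^\infty(S^1):\cD\phi=0\},
$$
and let $\Gamma$ be the group of diffeomorphisms generated by the flows of
$\phi\,\partial_\theta$, $\phi\in\cK$. We call $\gamma^*g_s$,
$\gamma\in\Gamma$, a {\it round} metric. We call $\alpha$ {\it resonant} if
$\alpha=4/n^2$ for a positive integer $n$. If $\alpha$ is not resonant, then
$\cK={\bf R}$, $\Gamma$ is the rotation group, and $g_s$ is the only round
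metric. If $\alpha=4/n^2$, then $\cK$ is spanned by
$1,\cos n\theta,\sin n\theta$, and the round metrics are given by
\begin{equation}\label{round}
w^2=\lambda^2\cos^2\frac{n(\theta-\beta)}2
+\lambda^{-2}\sin^2\frac{n(\theta-\beta)}2,\qquad\lambda>0,\ \beta\in S^1.
\end{equation}

\begin{theorem}\label{thm1}
Let $\alpha>0$. For every smooth initial metric of length $2\pi$, the flow
\eqref{flow} has a unique smooth solution on $[0,\infty)$, which converges in
$C^\infty$ to a steady state $g_\infty=v_\infty^{-4/3}g_s$.
\begin{itemize}
\item[(i)] Unless $\alpha=6/k^2$ for a positive integer $k$ and
$g_\infty=g_s$, there is $\mu>0$ such that
$\|v(t)-v_\infty\|_{C^m}\le C_me^{-\mu t}$ for all $m$. If $g_\infty$ is
round, $\mu$ can be taken to be the least positive one among the numbers
$$
\mu_j=\tfrac1{12}(\alpha j^2-4)(\alpha j^2-6),\qquad j\ge1.
$$
\item[(ii)] If $\alpha=6/k^2$ and $g_\infty=g_s$, then
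$\|v(t)-1\|_{C^m}\le C_m(1+t)^{-1/2}$ for all $m$. For every $k$ there are
such solutions with $\|v(t)-1\|_{L^2}\ge c(1+t)^{-1/2}$, $c>0$.
\end{itemize}
\end{theorem}

The limit need not be round. For $b>3/2$ let $r_-<r_+$ be the positive roots
of $p(r)=br-1-r^3/2$, and set
$$
T(b)=\int_{r_-}^{r_+}\frac{dr}{r\sqrt{p(r)}},\qquad
I(b)=\int_{r_-}^{r_+}\frac{dr}{\sqrt{p(r)}}.
$$
We shall see that $4\pi^2/T^2$ maps $(3/2,\infty)$ bijectively onto $(4,6)$.
Define $\Phi$ on $(4,6)$ by
\begin{equation}\label{Phi}
\Phi\left(\frac{4\pi^2}{T(b)^2}\right)
=\frac{2b}3\left(\frac{I(b)}{T(b)}\right)^4.
\end{equation}

\begin{theorem}\label{thm2}
For each positive integer $k$ with $4<\alpha k^2<6$ there is a metric
$g_{\alpha,k}=w^{-4}g_s$ of length $2\pi$, unique up to rotation, such that
$w$ has least period $2\pi/k$ and
\begin{equation}\label{ode}
\alpha w''+w=cw^{-5}
\end{equation}
for some constant $c>0$. The steady states are exactly the round metrics, for
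which $Q=1$, and the metrics $\gamma^*g_{\alpha,k}$, $\gamma\in\Gamma$, for
which $Q=\Phi(\alpha k^2)$. The function $\Phi$ is strictly increasing, and
$\Phi(6-)=1$.
\end{theorem}

From these two theorems we get the sharp inequality for every $\alpha$.

\begin{theorem}\label{thm3}
Let $k_0$ be the least positive integer with $\alpha k_0^2>4$. Put
$Y(\alpha)=\Phi(\alpha k_0^2)$ if $\alpha k_0^2<6$, and $Y(\alpha)=1$
otherwise. Then every positive $v\in H^2(S^1)$ satisfies
$$
\int_0^{2\pi}\left(\alpha^2(v'')^2-10\alpha(v')^2+9v^2\right)d\theta
\left(\int_0^{2\pi}v^{-\frac23}d\theta\right)^3\ge144\pi^4\,Y(\alpha).
$$
Equality holds if and only if $v^{-4/3}g_s$ is a constant multiple of
$\gamma^*g_{\alpha,k_0}$, $\gamma\in\Gamma$, in the first case, or of a round
metric in the second.
\end{theorem}

The complement in $(0,\infty)$ of the intervals $(4/k^2,6/k^2)$ is easily
listed, and we obtain the following.

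\begin{corollary}
All solutions of \eqref{flow} converge to round metrics if and only if
$Y(\alpha)=1$, that is, if and only if
$$
\alpha\in[\tfrac6{25},\tfrac14]\cup[\tfrac38,\tfrac49]\cup[\tfrac23,1]
\cup[\tfrac32,4]\cup[6,\infty).
$$
In particular, Theorems 2 and 3 of \cite{NZ3} hold without the condition
\eqref{orth}. One can take $\mu=5/4$ for $\alpha=1$ and $\mu=10$ for
$\alpha=4$.
\end{corollary}

For the remaining $\alpha$ there are several inequivalent steady states, and
their number tends to infinity as $\alpha\to0$. Our last result says which of
them a typical solution selects.

\begin{theorem}\label{thm4}
Let $\alpha>0$. The initial metrics for which $g_\infty$ is an extremal metric
in Theorem \ref{thm3} form an open and dense set, in the $C^\infty$ topology,
among all smooth metrics of length $2\pi$.
\end{theorem}

The classification comes from the identity $3Q'=w^2\cD(w^2R)$, which reduces
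the fourth order equation to \eqref{ode}. It extends an observation in
\cite[Section 5]{NZ3}, where $w^2R$ is shown to be $\pi$-periodic for steady
states with $\alpha=1$. After rescaling, \eqref{ode} is one of the equations
for homothetic curves classified by Andrews \cite{An2}, and the monotonicity
of its period is due to him. We give a short proof for our exponent because we
need the derivative of the period to be nonzero. By \eqref{QR} below, the
function $R$ of a steady state is constant or a cnoidal wave; the monodromy of
Hill's equation for such waves is described in \cite{Ob}. For $\alpha=1/m^2$,
$R$ is proportional to the centro-affine curvature of the closed curve
$w^{-1}(\cos m\theta,\sin m\theta)$. Critical curves of integrals of powers of
this curvature were studied by Albers and Tabachnikov \cite{AT}, who also give
numerical examples other than conics. For convergence we use Simon's method
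\cite{Si}. Slow convergence to a degenerate limit was found for the Yamabe
flow by Carlotto, Chodosh and Rubinstein \cite{CCR}.

Section 2 contains the basic identities and global existence, and Section 3
the proof of Theorem \ref{thm2}. In Section 4 we linearize at a steady state
and derive a gradient inequality. Theorems \ref{thm1} and \ref{thm3} are proved
in Section 5, and Theorem \ref{thm4} in Section 6. Positive constants $C$,
$C_i$, $c_i$ may change from line to line, and integrals without limits are
taken over $S^1$.

\section{Basic properties and global existence}
Set $z=w^2$ and $h=zR=w^5(\alpha w''+w)$, so that
$\partial_\sigma=z\partial_\theta$.

\begin{lemma}
For every metric,
\begin{gather}
Q=\frac\alpha3R_{\sigma\sigma}+R^2,\label{QR}\\
2R'=z\,\cD z,\qquad 3Q'=z\,\cD h.\label{key}
\end{gather}
\end{lemma}
\begin{proof}
When expanded in $w$, both sides of \eqref{QR} are equal to
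$$
\frac{\alpha^2}3\left(w^7w''''+8w^6w'w'''+6w^6(w'')^2+12w^5(w')^2w''\right)
+\frac{10\alpha}3\left(w^7w''+2w^6(w')^2\right)+w^8.
$$
Next, $R=\frac\alpha2zz''-\frac\alpha4(z')^2+z^2$, and differentiation gives
the first formula in \eqref{key}. From $R=h/z$ we get
$R_{\sigma\sigma}=zh''-z'h'-z''h+h(z')^2/z$. Eliminating $(z')^2$ by the
expression for $R$, we find
$$
3Q=\alpha(zh''-z'h'+z''h)+4zh-R^2.
$$
Hence $3Q'=z\cD h+h\cD z-2RR'=z\cD h$.
\end{proof}

Thus $2\pi F=\int R^2d\sigma$ when $L=2\pi$. This is positive, because
$\int Rw^{-3}d\theta=\int w\,d\theta>0$. Also
\begin{equation}\label{dF}
dF(v)u=\frac{2L^3}{(2\pi)^4}\int(Q-\Qb)v^{-\frac53}u\,d\theta,
\end{equation}
so the critical points of $F$ of length $2\pi$ are the steady states.

Pulling back $g$ by the flow of $\phi\,\partial_\theta$ changes $w$ at the
rate
$$
X_\phi w=\phi w'-\tfrac12\phi'w=-\tfrac12w^3(\phi w^{-2})'.
$$
Writing $\ell=\alpha w''+w$, one checks that
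\begin{equation}\label{comm}
(\alpha\partial_\theta^2+1)X_\phi w
=\phi\ell'+\tfrac32\phi'\ell-\tfrac12w\cD\phi.
\end{equation}
The variations of $R$ and $h$ in the direction $X_\phi w$ are therefore
\begin{equation}\label{var}
\delta R=\phi R'-\tfrac12w^4\cD\phi,\qquad
\delta h=\phi h'-\phi'h-\tfrac12w^6\cD\phi.
\end{equation}
By \eqref{var} and \eqref{QR}, for $\gamma\in\Gamma$ the metric $\gamma^*g$
has curvatures $R\circ\gamma$ and $Q\circ\gamma$, and its function $h$ is
$(h\circ\gamma)/\gamma'$. So $F$ and the flow are invariant under $\Gamma$.

Let $\alpha=4/n^2$. The flow of $\sin n(\theta-\beta)\,\partial_\theta$
multiplies $\tan\frac{n(\theta-\beta)}2$ by a constant $\lambda^{-2}$, and for
this map $\gamma$ the function $1/\gamma'$ is the right side of \eqref{round}.
Hence every positive element of $\cK$ has the form $c/\gamma'$ with
$\gamma\in\Gamma$. Since a round metric has $R=1$, and so $z\in\cK$ by
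\eqref{key}, this also justifies \eqref{round}.

\begin{lemma}\label{compact}
For each $\Lambda$ there is $C$ with the following property. If $L=2\pi$ and
$F\le\Lambda$, then after a pull back by an element of $\Gamma$ we have
$C^{-1}\le w\le C$ and $\|w\|_{H^2}\le C$.
\end{lemma}
\begin{proof}
The function $y=w^{-1}e^{i\theta/\sqrt\alpha}$, $\theta\in{\bf R}$, satisfies
$$
y_\sigma=(-w'+iw/\sqrt\alpha)e^{i\theta/\sqrt\alpha},\qquad
\alpha y_{\sigma\sigma}+Ry=0.
$$
As $\int|R|d\sigma\le2\pi\sqrt\Lambda$, Gronwall's inequality shows that for
any solution of this linear equation, $|y|+|y_\sigma|$ changes over one period
by at most a bounded factor. So it is enough to bound $w^{-1}+w+|w'|$ at one
point. This quantity is then bounded everywhere, and $\alpha w''=Rw^{-3}-w$ is
bounded in $L^2$.

Suppose $\alpha$ is not resonant. At a minimum point $\theta_0$ of $w$ we have
$w'=0$ and $w\le1$. The solution
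$\sqrt\alpha\,w(\theta_0)^{-1}w^{-1}\sin((\theta-\theta_0)/\sqrt\alpha)$ has
value $0$ and $\sigma$-derivative $1$ at $\theta_0$. Evaluating it at
$\theta_0+2\pi$ gives $w(\theta_0)^{-2}|\sin(2\pi/\sqrt\alpha)|\le C$, and the
sine is not zero.

Suppose $\alpha=4/n^2$. The round metrics are those with
$z=a_0+a_1\cos n\theta+a_2\sin n\theta$, where $a_0>0$ and
$a_0^2-a_1^2-a_2^2=1$. We can prescribe $a_0+a_1>0$ and $a_2$ freely, so some
$\gamma^*g_s$ agrees with $g$ to first order at $0$. For $(\gamma^{-1})^*g$ we
then have $w=1$ and $w'=0$ at $\gamma(0)$.
\end{proof}

We turn to the flow. Put $q=Q-\Qb$ and $G_2=\int q^2d\sigma$. Equation
\eqref{flow} reads
\begin{equation}\label{vflow}
v_t=-\tfrac34qv=-\cV(v),\qquad\mbox{where }
\cV(v)=\tfrac34\left(v^{\frac83}Pv-F(v)v\right).
\end{equation}
By standard parabolic theory \cite[Chapter 8]{Lu}, it has a unique smooth
solution on a maximal interval $[0,t_{\max})$, depending smoothly on the
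initial metric. According to \cite[Lemmas 1 and 2]{NZ3}, for every $\alpha$ we
have $\partial_t(d\sigma)=\frac12q\,d\sigma$ and
\begin{equation}\label{evol}
Q_t=-\frac{\alpha^2}{12}q_{\sigma\sigma\sigma\sigma}
-\frac{5\alpha}6(Rq_\sigma)_\sigma-2Qq,\qquad
\frac{d}{dt}\Qb=-\frac3{4\pi}G_2.
\end{equation}
The next proof adapts the estimate of $G_2$ in \cite[Section 3]{NZ3}.

\begin{proposition}\label{global}
We have $t_{\max}=\infty$. Let $F_*=\lim_{t\to\infty}\Qb$ and
$E(t)=\Qb(t)-F_*$, and suppose $\Qb(0)+G_2(0)\le\Lambda$. Then
\begin{equation}\label{tail}
G_2(t)+\int_t^\infty\|q(s)\|_{L^\infty}^2ds\le C(\alpha,\Lambda)\,E(t-1),
\qquad t\ge1.
\end{equation}
If $|\log v|\le B$ for $t\ge t_0$, then
$\|v(t)\|_{C^m}\le C(\alpha,\Lambda,B,m)$ for $t\ge t_0+1$.
\end{proposition}
\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(d\sigma)$. By \eqref{evol},
$$
\frac{dG_2}{dt}=-\frac{\alpha^2}6\|q_{\sigma\sigma}\|^2
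+\frac{5\alpha}3\int Rq_\sigma^2d\sigma-4\Qb G_2-\frac72\int q^3d\sigma.
$$
We have $\|R\|^2\le2\pi\Lambda$,
$\|q_\sigma\|^2\le\|q\|\,\|q_{\sigma\sigma}\|$ and
$\|q\|_{L^\infty}+\|q_\sigma\|_{L^\infty}\le C\|q_{\sigma\sigma}\|$. Hence
$$
\left|\int Rq_\sigma^2d\sigma\right|
\le CG_2^{\frac14}\|q_{\sigma\sigma}\|^{\frac32},\qquad
\left|\int q^3d\sigma\right|\le CG_2\|q_{\sigma\sigma}\|,
$$
and Young's inequality yields
$\frac{d}{dt}G_2+c_1\|q\|_{L^\infty}^2\le CG_2(1+G_2)$. Since $\Qb>0$, we have
$\int_0^{t_{\max}}G_2\,dt\le4\pi\Lambda/3$. So $\log(1+G_2)$ is bounded, and
\begin{equation}\label{G2}
G_2\le C,\qquad \frac{dG_2}{dt}+c_1\|q\|_{L^\infty}^2\le CG_2.
\end{equation}
In particular $\int_0^{t_{\max}}\|q\|_{L^\infty}^2dt\le C$, and \eqref{vflow}
gives $|\log v(t)-\log v(0)|\le C\sqrt t$.

Consider a time interval on which $|\log v|\le B$. There $Pv=Qv^{-5/3}$ and
$v_t$ are bounded in $L^2$. Thus $v$ is bounded in $H^4$ and, by
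interpolation, uniformly H\"older continuous in $(\theta,t)$. Also $\Qb$ is
uniformly Lipschitz in $t$. We regard
$v_t+\frac34v^{8/3}Pv=\frac34\Qb v$ as a linear equation. The interior
Schauder estimates \cite{Ei}, applied to it and successively to its
$\theta$-derivatives, bound all $C^m$ norms of $v$ away from the left end of
the interval. This proves the last assertion and excludes $t_{\max}<\infty$.

Finally, \eqref{G2} gives $G_2(t)\le C\int_{t-1}^tG_2\,ds$. Integrating
\eqref{G2} over $[t,\infty)$ and using
$\int_{t-1}^\infty G_2\,ds=\frac{4\pi}3E(t-1)$, we obtain \eqref{tail}.
\end{proof}

\section{Classification of metrics with constant $\alpha$-$Q$-curvature}
In this section we prove Theorem \ref{thm2}. The first step is the reduction
to \eqref{ode}.

\begin{lemma}\label{reduce}
$Q$ is constant if and only if, after a pull back by an element of $\Gamma$,
$h$ is a positive constant.
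\end{lemma}
\begin{proof}
By \eqref{key}, $Q$ is constant if and only if $h\in\cK$. Let $h\in\cK$. Since
$\int hw^{-5}d\theta=\int w\,d\theta$, the function $h$ is positive somewhere.
This settles the case where $\alpha$ is not resonant.

Let $\alpha=4/n^2$ and $h=a_0+a_1\cos n(\theta-\beta)$. For $\phi\in\cK$,
\eqref{comm} and integration by parts give
$$
\int\ell\,X_\phi w\,d\theta
=\int w\left(\phi\ell'+\tfrac32\phi'\ell\right)d\theta
=-\int\ell\,X_\phi w\,d\theta.
$$
So this integral vanishes. Inserting $\ell=hw^{-5}$ and
$\phi=\sin n(\theta-\beta)$, we get
$$
0=\frac14\int(h'\phi-h\phi')w^{-4}d\theta
=-\frac n4\int\left(a_1+a_0\cos n(\theta-\beta)\right)w^{-4}d\theta.
$$
If $|a_1|\ge|a_0|$, the last integrand would not change sign and would not
vanish identically. Hence $|a_1|<|a_0|$, and $h>0$. Thus $h=c/\gamma'$ for
some $\gamma\in\Gamma$, and the pull back by $\gamma^{-1}$ has $h=c$.
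\end{proof}

The solutions of \eqref{ode} are $w=c^{1/6}W(\theta/\sqrt\alpha)$, where
$W_{xx}+W=W^{-5}$. This equation has the first integral
$$
W_x^2+W^2+\tfrac12W^{-4}=b\ge\tfrac32,
$$
and $b=3/2$ corresponds to $W=1$. For $b>3/2$ the positive solution is
periodic and unique up to translation, and $r=W^{-2}$ satisfies
$r_x^2=4r^2p(r)$. So $W$ has least period $T(b)$, and the integral of $W^{-2}$
over a period is $I(b)$.

\begin{lemma}\label{period}
We have $dT/db>0$, and $T$ maps $(3/2,\infty)$ onto $(2\pi/\sqrt6,\pi)$.
\end{lemma}
\begin{proof}
Let $-s$ be the negative root of $p$. Then $b=s^2/2-1/s$, so $s$ ranges over
$(2,\infty)$ and $ds/db>0$. Take the branch of $\sqrt{-p(r)}$ which is
holomorphic off the cuts $(-\infty,-s]$ and $[r_-,r_+]$ and equals $1$ at
$r=0$. Its boundary values from above are $i\sqrt p$ on the first cut and
$-i\sqrt p$ on the second, and those from below have the opposite sign. The
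function $1/(r\sqrt{-p})$ has residue $1$ at $0$ and is $O(|r|^{-5/2})$ at
infinity. The residue theorem gives
$$
T(b)+\int_{-\infty}^{-s}\frac{dr}{|r|\sqrt{p(r)}}=\pi.
$$
With $r=-su$ this becomes
$$
T(b)=\pi-\int_1^\infty
\frac{du}{u\sqrt{(u-1)\left(1+\frac12s^3u(u+1)\right)}}.
$$
The integral has negative derivative in $s$ and tends to $0$ as $s\to\infty$.
At $s=2$ it equals
$$
\int_1^\infty\left(\frac1u-\frac1{u+\frac12}\right)\frac{du}{\sqrt{u-1}}
=\pi-\frac{2\pi}{\sqrt6}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A nonconstant solution of \eqref{ode} has least period $2\pi/k$ exactly when
$\alpha k^2=4\pi^2/T(b)^2$. By Lemma \ref{period} this equation has one
solution $b$ if $4<\alpha k^2<6$, and none otherwise. The constant $c$ is
fixed by $L=2\pi$. Together with Lemma \ref{reduce}, this gives the list of
steady states.

To compute $F$, which is scale invariant, take $c=1$. Then $R=w^{-2}=r$ and
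$\alpha R_\sigma^2=4p(R)$, so $\alpha R_{\sigma\sigma}=2b-3R^2$. By \eqref{QR},
$Q=2b/3$. As $L=2\pi I/T$, we get
$F=Q\,(L/2\pi)^4=\Phi(\alpha k^2)$. When $b\to3/2$ we have $r_\pm\to1$, so
$I/T\to1$ and $\Phi(6-)=1$.

For $4<\alpha<6$ we have $\Phi(\alpha)=F(g_{\alpha,1})$. If we place the
minimum of $w$ at $0$, then $g_{\alpha,1}$ depends smoothly on $\alpha$ by
Lemma \ref{period}. It is a critical point of $F$, so only the explicit
dependence of $F$ on $\alpha$ contributes to the derivative. Using
$2\pi F=\int R^2w^{-2}d\theta$ and $R=cw^{-2}$, we find
$$
\frac{d\Phi}{d\alpha}=\frac1\pi\int Rww''d\theta
=\frac c\pi\int\frac{w''}w\,d\theta
=\frac c\pi\int\frac{(w')^2}{w^2}\,d\theta>0.\qedhere
$$
\end{proof}

\section{Linearization and a gradient inequality}
Let $v_*$ be a steady state and $A=\cV'(v_*)$. If $\delta Q$ denotes the
variation of $Q$ in the direction $u$, then $dF(v_*)=0$ gives
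\begin{equation}\label{A}
Au=\tfrac34v_*\,\delta Q
=\tfrac34\left(v_*^{\frac83}Pu+\tfrac53\Qb u\right).
\end{equation}
This elliptic operator is self-adjoint for the inner product
$\langle u_1,u_2\rangle=\int u_1u_2v_*^{-8/3}d\theta$, whose norm we now denote
by $\|\cdot\|$. We have $Av_*=2\Qb v_*$, and the invariant subspace
$\cH=v_*^\perp$ is the tangent space of $\{L=2\pi\}$. By \eqref{dF}, the
Hessian of $F$ on $\cH$ is $\frac4{3\pi}A$. Replacing $v_*$ by a pull back
under $\Gamma$ replaces $A$ by a conjugate operator. For $v_*=1$ we have
\begin{equation}\label{symbol}
Ae^{ij\theta}=\tfrac1{12}(\alpha j^2-4)(\alpha j^2-6)e^{ij\theta}.
\end{equation}
We call $v_*$ {\it degenerate} if $\alpha=6/k^2$ for a positive integer $k$
and $v_*=1$. Such an $\alpha$ is not resonant, since $\sqrt{3/2}$ is
irrational.

\begin{lemma}\label{kernel}
If $v_*$ is not degenerate, then $\ker A$ is the tangent space of the
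$\Gamma$-orbit of $v_*$, that is, $\ker A=\{w^2X_\phi w:\phi\in\cK\}$ with
$w=v_*^{1/3}$.
\end{lemma}
\begin{proof}
The tangent space lies in $\ker A$ by invariance. For round metrics equality
follows from \eqref{symbol}, so consider $g_{\alpha,k}$. Here $R=cw^{-2}$ is
not constant, and $w^2\notin\cK$ by \eqref{key}. Since $X_\phi w=0$ only when
$\phi$ is a multiple of $w^2$, the tangent space has dimension $\dim\cK$.

Let $\psi$ be a variation of $w$. Since $h=c$, \eqref{key} gives
\begin{equation}\label{dQ}
3(\delta Q)'=w^2\cD(\delta h),\qquad
\delta h=w^5\left(\alpha\psi''+\psi+5cw^{-6}\psi\right).
\end{equation}
The equation $\delta h=0$ is the linearization of \eqref{ode}. In the variable
$x$ it is solved by $W_x$ and $W_b$, where $W=W(x;b)$ has its minimum at
$x=0$. Differentiating $W(x+kT(b);b)=W(x;b)$, we get
$$
W_b(x+kT)-W_b(x)=-k\frac{dT}{db}W_x(x)\not\equiv0.
$$
So $\psi\mapsto\delta h$ has a one dimensional kernel on $2\pi$-periodic
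functions. Now $\delta Q$ is constant if and only if $\delta h\in\cK$. Hence
the space $\ker A\oplus{\bf R}v_*$, on which $\delta Q$ is constant, has
dimension at most $1+\dim\cK$.
\end{proof}

\begin{proposition}\label{grad}
Let $F_*\in{\bf R}$. Put $\kappa=2/3$ if $\alpha=6/k^2$ for some $k$ and
$F_*=1$, and $\kappa=1$ otherwise. There are $\delta,C>0$ such that every
metric with $L=2\pi$ and $|F-F_*|+G_2\le\delta$ satisfies
\begin{equation}\label{LS}
|F-F_*|\le CG_2^\kappa.
\end{equation}
\end{proposition}
\begin{proof}
Otherwise there are metrics $v_j$ with $F\to F_*$ and $G_2\to0$ which violate
\eqref{LS} with $C=j$. By Lemma \ref{compact} we may assume that they are
bounded in $H^2$ and converge uniformly to some $v_*>0$. Then
$Pv_j=Q_jv_j^{-5/3}\to F_*v_*^{-5/3}$ in $L^2$. So $v_j\to v_*$ in $H^4$, and
$v_*$ is a steady state with $F(v_*)=F_*$. It therefore suffices to prove
\eqref{LS} in an $H^4$ neighbourhood of $v_*$.

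A metric near $v_*$ is a multiple of $v_*+u$ with $u\in\cH$ small in $H^4$.
Let $M(u)\in\cH$ be the gradient of $F$ restricted to $v_*+\cH$. By
\eqref{dF}, $M:\cH\cap H^4\to\cH$ is smooth near $0$,
$M'(0)=\frac4{3\pi}A$, and $\|M(u)\|\le CG_2^{1/2}$. Let $N=\ker A$, and let
$N^\perp$ be its orthogonal complement in $\cH$. The implicit function theorem
gives a smooth map $\Psi:N\to N^\perp\cap H^4$, defined near $0$ and vanishing
there to second order, with $M(\xi+\Psi(\xi))\in N$. Put
$f(\xi)=F(v_*+\xi+\Psi(\xi))$, so that $\nabla f(\xi)=M(\xi+\Psi(\xi))$.

Write $u=\xi+\Psi(\xi)+\eta$ with $\eta\in N^\perp$. The $N^\perp$ component
of $M(u)$ is $\frac4{3\pi}A\eta+o(1)\|\eta\|_{H^4}$ as $u\to0$, and
$\nabla f(\xi)$ is orthogonal to $\eta$. Consequently
\begin{equation}\label{red}
\|\eta\|_{H^4}+\|\nabla f(\xi)\|\le CG_2^{\frac12},\qquad
|F(v_*+u)-f(\xi)|\le C\|\eta\|_{H^4}^2\le CG_2.
\end{equation}

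Suppose $v_*$ is not degenerate. Near $v_*$, its orbit, rescaled to lie in
$v_*+\cH$, consists of zeros of $M$ and so lies on the graph of $\Psi$. By
Lemma \ref{kernel} its projection covers a neighbourhood of $0$ in $N$. Hence
$f\equiv F_*$, and \eqref{red} proves \eqref{LS}.

Suppose $v_*$ is degenerate. Then $N$ is spanned by $\cos k\theta$ and
$\sin k\theta$, and $f$ is a radial function. The quadratic part of
$M(\epsilon\cos k\theta)$ is even, has mean zero, and contains only the
frequencies $0$ and $2k$. Therefore
$\Psi(\epsilon\cos k\theta)=a\epsilon^2\cos2k\theta+O(\epsilon^3)$ for some
$a\in{\bf R}$. The remainder changes $F$ only by $O(\epsilon^5)$, because
$M=O(\epsilon^2)$ at these points. For
$v=1+\epsilon\cos k\theta+a\epsilon^2\cos2k\theta$ we compute
\begin{align*}
\frac1{2\pi}\int vPv\,d\theta
&=1-\frac56\epsilon^2+\frac{115}6a^2\epsilon^4,\\
\frac1{2\pi}\int v^{-\frac23}d\theta
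&=1+\frac5{18}\epsilon^2+\left(\frac5{18}a^2-\frac{10}{27}a
+\frac{55}{324}\right)\epsilon^4+O(\epsilon^5).
\end{align*}
Hence
$$
f(\epsilon\cos k\theta)
=1+\left(20a^2-\frac{10}9a+\frac5{108}\right)\epsilon^4+O(\epsilon^5).
$$
The coefficient of $\epsilon^4$ is at least $5/162$ for every $a$. Since $f$
is smooth and radial, it follows that $|f-1|\le C\|\nabla f\|^{4/3}$ near $0$.
With \eqref{red} this gives \eqref{LS} for $\kappa=2/3$.
\end{proof}

\section{Convergence of the $\alpha$-$Q$-flow}
We first prove convergence and the upper bounds in Theorem \ref{thm1}. Then we
deduce Theorem \ref{thm3}, and finally construct the slow solutions.

Let $F_*$, $E$ and $\Lambda$ be as in Proposition \ref{global}. By
\eqref{tail} there is $\delta_0=\delta_0(\alpha,\Lambda,F_*)\in(0,1)$ such that
$E(t_0)\le\delta_0$ makes Proposition \ref{grad} applicable for all
$t\ge t_0+1$. For these $t$,
\begin{equation}\label{Edecay}
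\frac{dE}{dt}\le-c_1E^{1/\kappa}\le-c_1E^{\frac32}.
\end{equation}
We claim that, with $C=C(\alpha,\Lambda,F_*)$,
\begin{equation}\label{length}
\int_{t_0+1}^\infty\|q\|_{L^\infty}dt\le CE(t_0)^{\frac14}
\qquad\mbox{whenever }E(t_0)\le\delta_0.
\end{equation}
We may assume $E(t_0)>0$, and put $\tau=E(t_0)^{-1/2}\ge1$. By \eqref{tail}
and the Cauchy--Schwarz inequality, the interval $[t_0+1,t_0+2+\tau]$
contributes at most $C\tau^{1/2}E(t_0)^{1/2}=C\tau^{-1/2}$. By \eqref{Edecay}
we have $E(t_0+1+s)\le Cs^{-2}$, so the interval
$[t_0+2+2^j\tau,t_0+2+2^{j+1}\tau]$ contributes at most $C(2^j\tau)^{-1/2}$.
Summation over $j\ge0$ proves \eqref{length}.

Since $(\log v)_t=-\frac34q$, the function $\log v(t)$ converges uniformly to
a limit $\log v_\infty$, with error at most $CE(t-1)^{1/4}$. By Proposition
\ref{global} the convergence is in $C^\infty$, and $v_\infty$ is a steady state
with $F(v_\infty)=F_*$. The difference $d=v-v_\infty$ solves
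$$
d_t+\tfrac34v^{\frac83}Pd+\omega d=\tfrac34E(t)v_\infty,
$$
where all $\theta$-derivatives of the coefficients $v^{8/3}$ and $\omega$ are
bounded. The standard smoothing estimate for linear parabolic equations gives
\begin{equation}\label{smooth}
\|d(t)\|_{C^m}\le C_m\left(\|d(t-1)\|_{L^2}+E(t-1)\right),
\end{equation}
which is at most $C_mE(t-2)^{1/4}$ for large $t$. By Theorem \ref{thm2},
$\kappa=2/3$ exactly when $v_\infty$ is degenerate. In that case $E=O(t^{-2})$,
which gives the upper bound in (ii). Otherwise $\kappa=1$ and $E$ decays
exponentially, and so does $d$ in every $C^m$.

In the latter case we can identify the rate. Let $A$ be the linearization at
$v_\infty$ and $\mu$ its least positive eigenvalue on $\cH$. Suppose
$d=O(e^{-at})$ in every $C^m$, where $0<a<\mu$; decreasing $a$ slightly, we may
assume $2a\ne\mu$. Then $d_t+Ad=O(e^{-2at})$ in $L^2$ and $E=O(e^{-2at})$.
Also $\langle d,v_\infty\rangle=O(e^{-2at})$, because $L(v)=L(v_\infty)$. The
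components of $d$ with nonpositive eigenvalue are $O(e^{-2at})$, as one sees by
integrating their equations from $t$ to $\infty$. By Duhamel's formula the
remaining part is $O(e^{-\min(2a,\mu)t})$ in $L^2$. So \eqref{smooth} allows us
to replace $a$ by $\min(2a,\mu)$, and we reach $\mu$ in finitely many steps. In
view of \eqref{symbol}, this proves (i).

\begin{proof}[Proof of Theorem \ref{thm3}]
The inequality says that $F\ge Y(\alpha)$. By Theorem \ref{thm2}, $Y(\alpha)$
is the least value of $F$ at a steady state, and it is attained exactly at the
steady states named in the theorem. Given a smooth $v>0$, scale it to length
$2\pi$ and run the flow. Then $F(v)\ge F(v_\infty)\ge Y(\alpha)$. The
inequality extends to positive $v\in H^2$ by density. If equality holds, $Pv$
is a constant multiple of $v^{-5/3}$ in the weak sense. So $v$ is smooth and
is a multiple of a steady state.
\end{proof}

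\begin{proof}[Proof of the lower bound in Theorem \ref{thm1}\,{\rm(ii)}]
If $v(\theta,t)$ is a solution for $\alpha=6$, then $v(k\theta,t)$ is a
solution for $\alpha=6/k^2$. So let $\alpha=6$. The only steady state is $1$,
and all solutions converge to it. Moreover, for each $\delta>0$,
\begin{equation}\label{stable}
\sup_{t\ge0}\|v(t)-1\|_{L^2}<\delta\quad
\mbox{if $F(v(0))$ is close enough to $1$.}
\end{equation}
Indeed, by Lemma \ref{compact} any sequence with $L=2\pi$ and $F\to1$ has a
subsequence converging uniformly, and weakly in $H^2$, to a positive minimizer
of $F$. By Theorem \ref{thm3} this minimizer is $1$.

Write $v=1+u$ and $u=u_1+u_\perp$, where $u_1$ is the projection onto
$\ker A={\rm span}\{\cos\theta,\sin\theta\}$. Put $\rho=\|u_1\|$ and
$\zeta=\langle Au_\perp,u_\perp\rangle^{1/2}$. By \eqref{symbol}, $\zeta$ is
comparable to $\|u_\perp\|_{H^2}$, $\|Au_\perp\|$ is comparable to
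$\|u_\perp\|_{H^4}$, and $\|Au_\perp\|^2\ge2\zeta^2$. The flow is
$u_t=-Au-\cN(u)$, where
$$
\cN(u)=\tfrac34\left[(v^{\frac83}-1)Pu+v^{\frac83}-1-\tfrac83u
-(F(v)-1)v\right].
$$
For $u$ small in $H^2$ we have $\|\cN(u)\|\le C\|u\|_{H^2}\|u\|_{H^4}$. After
two integrations by parts, $\int\cN(u)e^{i\theta}d\theta$ is a smooth function
of $u\in H^2$ near $0$, vanishing there to second order. At $u=u_1$ it is
$O(\rho^3)$, since the quadratic part of $\cN(u_1)$ contains only the
frequencies $0$ and $2$. Hence there are $C_1,C_2,\delta_1>0$ such that
$$
\frac{d}{dt}\zeta^2\le-2\zeta^2+C_1\rho^4,\qquad
\left|\frac{d\rho}{dt}\right|\le C_2(\rho^3+\rho\zeta)
$$
whenever $\zeta\le\rho\le\delta_1$ and $\rho>0$.

Take $v(0)=c_\epsilon(1+\epsilon\cos\theta)$, where
$c_\epsilon=1+O(\epsilon^2)$ is determined by $L=2\pi$. Fix $K\ge1$ with
$K^2\ge C_1$ and so large that $\zeta(0)<K\rho(0)^2$ for all small
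$\epsilon>0$. Then fix $\delta\le\delta_1$ with $K\delta\le1$ and
$8C_2K\delta^2<1$, and take $\epsilon$ so small that \eqref{stable} holds. As
long as $\zeta\le K\rho^2$ we have $|d\rho/dt|\le2C_2K\rho^3$, so $\rho$ stays
positive. At a first time with $\zeta=K\rho^2$ we would have
$$
\frac d{dt}\left(\zeta^2-K^2\rho^4\right)
\le-K^2\rho^4\left(1-8C_2K\rho^2\right)<0,
$$
which is impossible. So $\zeta<K\rho^2$ for all $t$. It follows that
$\rho(t)^{-2}\le\rho(0)^{-2}+4C_2Kt$, and Theorem \ref{thm1} is proved.
\end{proof}

\section{Generic convergence to extremal metrics}
The proof of Theorem \ref{thm4} needs two lemmas.

\begin{lemma}\label{unstable}
At a steady state which does not minimize $F$, the operator $A$ has a negative
eigenvalue.
\end{lemma}
\begin{proof}
If the steady state is round, then $4<\alpha k_0^2<6$ and \eqref{symbol}
applies. Otherwise we may assume that it is $g_{\alpha,k}$ with $k>k_0$. Take
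$u=3w^2X_\phi w$ with $\phi\in C^\infty(S^1)$. By \eqref{A}, \eqref{dQ} and
\eqref{var},
\begin{equation}\label{hess}
\begin{split}
\langle Au,u\rangle&=-\frac98\int\delta Q\,(\phi w^{-2})'d\theta
=-\frac38\int\delta h\,\cD\phi\,d\theta\\
&=\frac3{16}\int\left(w^6(\cD\phi)^2+2c\,\phi'\cD\phi\right)d\theta.
\end{split}
\end{equation}
Consider the periodic eigenvalue problem
$$
-\alpha\xi''-4\xi=\nu w^{-6}\xi,
$$
with eigenfunctions $\xi_i$ orthonormal in $L^2(w^{-6}d\theta)$. The
eigenvalues satisfy $\nu_0<\nu_1\le\nu_2<\nu_3\le\nu_4<\cdots$, and the
eigenfunctions of $\nu_{2j-1}$ and $\nu_{2j}$ have exactly $2j$ zeros
\cite[Chapter 8, Theorem 3.1]{CL}. From $R=c/z$ and \eqref{key} we get
$\cD z=-2cw^{-6}z'$. Thus $z'$ is an eigenfunction with eigenvalue $2c$. It has
$2k$ zeros, so $\nu_{2k-2}<2c$. By the min-max principle, the number of
nonpositive eigenvalues does not depend on the weight. It equals
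$\#\{j\in{\bf Z}:\alpha j^2\le4\}=2k_0-1$. Since $2k-3\ge2k_0-1$, we conclude
that
$$
0<\nu_{2k-3}\le\nu_{2k-2}<2c.
$$
Some nontrivial combination $\sum a_i\xi_i$, $i\in\{2k-3,2k-2\}$, has mean
zero, and so equals $\phi'$ for a periodic $\phi$. For this $\phi$,
\eqref{hess} equals $\frac3{16}\sum a_i^2\nu_i(\nu_i-2c)<0$.
\end{proof}

\begin{lemma}\label{dense}
Let $v(t)$ be a solution of the flow and $t_1>0$. Let $\xi$ range over the
smooth solutions of $\xi_t=-\cV'(v(t))\xi$ with $dL(v(0))\xi(0)=0$. Then the
functions $\xi(t_1)$ are $L^2$-dense in $\ker dL(v(t_1))$.
\end{lemma}
\begin{proof}
For any positive $v$ we have
$-dL(v)\cV(v)=\frac12F(v)\left((2\pi)^4L^{-3}-L\right)$. Linearizing at
$L=2\pi$ gives $\frac d{dt}(dL(v)\xi)=-2F(v)\,dL(v)\xi$. So $\xi(t_1)$ lies in
$\ker dL$ if and only if $\xi(0)$ does. It is therefore enough to show that,
with no constraint on $\xi(0)$, the functions $\xi(t_1)$ are dense in $L^2$.

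In this proof we use the inner product $(\cdot,\cdot)$ and the norm of
$L^2(d\theta)$. Let $\chi(t_1)\ne0$ be orthogonal to all $\xi(t_1)$, and solve
the adjoint equation $\chi_t=\cV'(v)^*\chi$ backwards from $t_1$. The solution
is smooth for $t<t_1$ and $(\chi,\xi)$ is constant, so $\chi(0)=0$. We rule
this out by the classical backward uniqueness argument (see \cite{BT}).

The operator $\cV'(v)-\frac34v^{8/3}P$ is bounded on $L^2$. Hence
$\eta(s)=(v^{4/3}\chi)(t_1-s)$ satisfies $\eta_s=-\cL\eta+f$ with
$\|f\|\le C\|\eta\|$. Here $\cL=\frac34v^{4/3}Pv^{4/3}+C_0$ is self-adjoint,
and $C_0$ is so large that $(\cL\eta,\eta)\ge c_1\|\eta\|_{H^2}^2$. While
$\eta\ne0$, the quotient $\Theta=(\cL\eta,\eta)/\|\eta\|^2$ satisfies
$$
\|\eta\|^2\Theta_s=(\cL_s\eta,\eta)-2\|(\cL-\Theta)\eta\|^2
+2((\cL-\Theta)\eta,f)\le C(1+\Theta)\|\eta\|^2.
$$
Starting from a small $s>0$, we see that $\Theta$ stays bounded. As
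$(\log\|\eta\|)_s\ge-\Theta-C$, the function $\eta$ cannot vanish on
$(0,t_1]$. This contradicts $\chi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The limit $F_*=\inf_tF(v(t))$ is an upper semicontinuous function of the
initial metric, and by Theorem \ref{thm2} it takes finitely many values. So the
set on which $F_*=Y(\alpha)$ is open.

Suppose that a nonempty open set $\mathcal O$ misses it. Choose
$v(0)\in\mathcal O$ at which $F_*$ is least. After shrinking $\mathcal O$
around $v(0)$, the function $F_*$ is constant on $\mathcal O$ and $\Qb+G_2$ is
bounded there. Let $v_*$ be the limit of $v(t)$, and let $\epsilon>0$. For
large $t_0$, and for every solution $\tilde v$ starting close enough to $v(0)$,
the excess $E(t_0)$ is as small as we wish, and $\tilde v(t_0+1)$ is close to
$v_*$. By \eqref{length}, $\tilde v(t)$ then stays uniformly close to $v_*$ for
all $t\ge t_0+1$. By the $C^5$ bound of Proposition \ref{global} and
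interpolation, we can thus find $t_1$ and a neighbourhood of $v(0)$ in which
\begin{equation}\label{trap}
\|\tilde v(t)-v_*\|_{C^4}\le\epsilon\qquad\mbox{for all }t\ge t_1.
\end{equation}

Let $A$ be the linearization at $v_*$. Split functions as $d=d_-+d_+$ according
to the negative and the nonnegative spectrum of $A$. By Lemma \ref{unstable}
the negative spectrum is not empty; let $-\nu$ be its largest element. For
$d=\tilde v-v$ and $t\ge t_1$, \eqref{trap} gives $d_t=-Ad+{\mathcal B}d$,
where
$$
{\mathcal B}=A-\int_0^1\cV'(v+sd)\,ds,\qquad
|\langle{\mathcal B}u_1,u_2\rangle|
\le C\epsilon\|u_1\|_{H^2}\|u_2\|_{H^2}.
$$
Moreover $\|d_-\|_{H^2}\le C\|d_-\|$ and
$\|d_+\|_{H^2}^2\le C(\|d_+\|^2+\langle Ad_+,d_+\rangle)$. These constants
depend only on $v_*$. So for small $\epsilon$,
\begin{equation}\label{cone}
\begin{split}
\frac12\frac d{dt}\left(\|d_-\|^2-\|d_+\|^2\right)
&\ge\nu\|d_-\|^2+\langle Ad_+,d_+\rangle
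-C\epsilon\left(\|d\|^2+\langle Ad_+,d_+\rangle\right)\\
&\ge\frac\nu2\left(\|d_-\|^2-\|d_+\|^2\right).
\end{split}
\end{equation}

An eigenfunction with negative eigenvalue lies in $\cH=\ker dL(v_*)$. After
adding $O(\epsilon)v_*$ it lies in $\ker dL(v(t_1))$, and for small $\epsilon$
it is still in the open cone $\{\|d_-\|>\|d_+\|\}$. By Lemma \ref{dense}, some
linearized solution with $dL(v(0))\xi(0)=0$ has $\xi(t_1)$ in this cone. Take a
smooth curve of initial metrics of length $2\pi$ through $v(0)$ with tangent
$\xi(0)$. For a nearby $\tilde v(0)\ne v(0)$ on the appropriate side of $v(0)$,
the difference $d(t_1)$ lies in the cone. Then $\|d_-\|$ grows exponentially by
\eqref{cone}, contrary to \eqref{trap}. This proves density.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} P. Albers and S. Tabachnikov, {\it Symplectically convex and
symplectically star-shaped curves -- a variational problem}, arXiv:2012.14797.

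\bibitem{An1} B. Andrews, {\it The affine curve-lengthening flow}, J. Reine
Angew. Math. 506 (1999), 43--83.

\bibitem{An2} B. Andrews, {\it Classification of limiting shapes for isotropic
curve flows}, J. Amer. Math. Soc. 16 (2003), 443--459.

\bibitem{BT} C. Bardos and L. Tartar, {\it Sur l'unicit\'e r\'etrograde des
\'equations paraboliques et quelques questions voisines}, Arch. Rational Mech.
Anal. 50 (1973), 10--25.

\bibitem{Br} S. Brendle, {\it Global existence and convergence for a higher
order flow in conformal geometry}, Ann. of Math. 158 (2003), 323--343.

\bibitem{CCR} A. Carlotto, O. Chodosh and Y. A. Rubinstein, {\it Slowly
converging Yamabe flows}, Geom. Topol. 19 (2015), 1523--1568.

\bibitem{CL} E. A. Coddington and N. Levinson, {\it Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{Ei} S. D. Eidelman, {\it Parabolic Systems}, North-Holland, 1969.

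\bibitem{Ha} F. Hang, {\it On the higher order conformal covariant operators on
the sphere}, Commun. Contemp. Math. 9 (2007), 279--299.

\bibitem{JPZ} X. Jiang, S. Pan and Y. Zhang, {\it A fourth-order
area-preserving curve flow in centro-equiaffine geometry}, arXiv:2604.14804.

\bibitem{Lu} A. Lunardi, {\it Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{NZ1} Y. Ni and M. Zhu, {\it Steady states for one dimensional
conformal metric flows}, arXiv:math/0611254.

\bibitem{NZ2} Y. Ni and M. Zhu, {\it One dimensional conformal metric flows},
arXiv:math/0611319.

\bibitem{NZ3} Y. Ni and M. Zhu, {\it One dimensional conformal metric flow II},
arXiv:0710.4317.

\bibitem{Ob} B. Oblak, {\it Orbital bifurcations and shoaling of cnoidal
waves}, arXiv:1907.01438.

\bibitem{Si} L. Simon, {\it Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems}, Ann. of Math. 118 (1983),
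525--571.
\end{thebibliography}

\end{document}
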